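\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsthm,enumerate}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tot}{\mathrm{Tot}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\cd}{\mathrm{cd}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm-non}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[THE LEFSCHETZ THEOREM FOR AMPLE VECTOR BUNDLES]{THE LEFSCHETZ THEOREM FOR AMPLE VECTOR BUNDLES FAILS IN POSITIVE CHARACTERISTIC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
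By a theorem of Sommese, the zero locus of a section of an ample vector bundle over a complex projective manifold satisfies the Lefschetz hyperplane theorem. In characteristic $p$, this remains true for cohomology with coefficients prime to $p$, and for line bundles it is true with coefficients in $\FF_p$ as well. We prove that for vector bundles it is false with coefficients in $\FF_p$, for every $p$. In characteristic $2$ it is false even for the \'etale fundamental group, already for a bundle of rank $2$ over a quadric fourfold. As an application, we show that the complement of such a zero locus can have cohomological dimension arbitrarily far above the bound valid in characteristic zero.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $X$ be a smooth projective variety of dimension $n$ over an algebraically closed field $k$, and let $E$ be an ample vector bundle of rank $r$ over $X$. Suppose $Z\subset X$ is the zero locus of a section of $E$, and is smooth of the expected dimension $d=n-r$. Over the complex numbers, $Z$ behaves like a complete intersection of ample divisors, in the following sense:
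\begin{enumerate}[(a)]
\item the restriction map $H^j(X,\ZZ)\to H^j(Z,\ZZ)$ is bijective for $j<d$ and injective for $j=d$, and hence the same holds with any finite coefficients (A.~Sommese \cite{Som}; cf.~\cite[Thm.~7.1.1]{Laz});
\item if $E$ is also globally generated and $d\ge2$, then $\pi_1(Z)\cong\pi_1(X)$ (cf.~C.~Okonek \cite{Oko});
\item the complement of $Z$ has coherent cohomological dimension $\cd(X\setminus Z)\le r-1$ (cf.~J.~C.~Ottem \cite[\S\S4--5]{Ott}).
\end{enumerate}

This paper is concerned with the question whether these statements survive in characteristic $p>0$. There is good evidence that they should. Sommese's argument proves (a) for \'etale cohomology with coefficients prime to $p$ (Prop.~\ref{prop-ell}). If $E$ is a sum of ample line bundles, then (a) holds for $\FF_p$-coefficients too, (b) holds for the \'etale fundamental group by A.~Grothendieck \cite{SGA2}, and (c) is obvious. In particular, the failure of Kodaira vanishing does no harm here, because none of the three statements changes when $E$ and its section are pulled back by a high power of the Frobenius morphism. The behavior of ample vector bundles under such pullbacks was studied by D.~Gieseker \cite{Gie}. Asymptotic vanishing theorems of the kind relevant to (a) were proved by D.~Arapura \cite{Ara} for reductions modulo large primes of bundles in characteristic zero, and by D.~Litt \cite{Lit} under lifting hypotheses. For subvarieties of projective space, the link between (c) and the Frobenius action on cohomology goes back to R.~Hartshorne and R.~Speiser \cite{HS}. To our knowledge, the question has not been decided for arbitrary ample vector bundles.

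We answer it in the negative. Our first result deals with (a).

\begin{thm-non}[Thm.~\ref{thm-odd} and Thm.~\ref{thm-two}]
Let $k$ be an algebraically closed field of characteristic $p>0$, and let $d\ge p$. There exist a smooth projective rational variety $X$ over $k$, an ample and globally generated vector bundle $E$ over $X$ of rank $\dim X-d$, and a section of $E$ whose zero scheme $Z$ is smooth of dimension $d$, such that
$$
H^{p-1}(X,\FF_p)=0\quad\text{and}\quad H^{p-1}(Z,\FF_p)\neq0.
$$
\end{thm-non}

\noindent
The bundle $E$ is a twist of the Frobenius pullback of a tautological quotient bundle. For odd $p$, its zero locus $Z$ parametrizes the ``eigenlines'' of a morphism $T\to F^*T$, where $T$ is a sum of copies of the tangent bundle of $\PP^d$. We determine $H^j(Z,\FF_p)$ for all $j\le d-2$ (Thm.~\ref{thm-cohomology}). The main point is that the Euler sequence gives rise to an \'etale cover of a finite group scheme closely related to $Z$, and that this cover is a complete intersection. We can then compute in terms of group cohomology, following J.-P.~Serre \cite{Ser}. The use of Frobenius pullbacks of tautological bundles as a source of counterexamples is familiar from the work of N.~Lauritzen and A.~P.~Rao \cite{LR}.

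In characteristic $2$ the failure occurs in degree one, so that (b) is false as well.

\begin{thm-non}[Thm.~\ref{thm-two}]
Suppose $p=2$ and $d\ge2$. Let $Q$ be the tautological quotient bundle over the Grassmannian $\Gr(2,d+2)$. The ample and globally generated vector bundle $F^*Q\otimes\OO(1)$ has a section whose zero scheme $Z$ is smooth and connected of dimension $d$, with $\pi_1(Z)\cong\ZZ/2\ZZ$.
\end{thm-non}

\noindent
The case $d=2$ has $r=2$ and $n=4$, which are the smallest values for which (b) could fail. There $Z$ is an Enriques surface, namely a Reye congruence. These surfaces are classical (cf.~F.~Cossec \cite{Cos}, and I.~Dolgachev and S.~Kond\=o \cite{DK} for arbitrary characteristic). What matters to us is that in characteristic $2$ they are cut out by a section of an ample vector bundle.

Finally, we deduce that (c) fails in every positive characteristic, and by an unbounded amount.

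\begin{thm-non}[Thm.~\ref{thm-cd}]
In the examples of the first theorem, $\cd(X\setminus Z)\ge r+(d-p)\ge r$.
\end{thm-non}

\noindent
It follows that these zero loci are not ample subvarieties in the sense of Ottem (Cor.~\ref{cor-ottem}).

Two questions are left open. We do not know whether (b) fails in odd characteristic, nor whether (a) can fail in a degree smaller than $p-1$.

\section{Preliminaries}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$, and $F$ denotes the absolute Frobenius morphism. Cohomology with finite coefficients is \'etale cohomology, and $\pi_1$ is the \'etale fundamental group. For a vector bundle $M$, we write $\Tot(M)$ for its total space, and $x\mapsto x^{(p)}$ for the relative Frobenius morphism $\Tot(M)\to\Tot(F^*M)$. In a local frame, it raises each coordinate to the $p$th power. The cohomological dimension $\cd(U)$ of a variety $U$ is the largest $i$ such that $H^i(U,M)\ne0$ for some coherent sheaf $M$.

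We will need the following consequence of Artin--Schreier theory.

\begin{lem}\label{lem-as}
Let $W$ be a projective scheme over $k$, let $I\subset\OO_W$ be the ideal of a (possibly empty) closed subscheme $W'$, and let $U=W\setminus W'$. Then
$$
H^j_c(U,\FF_p)\cong\{\eta\in H^j(W,I): F(\eta)=\eta\}.
$$
\end{lem}

\begin{proof}
Let $u:U\to W$ be the inclusion. Applying the snake lemma to the Artin--Schreier sequences of $W$ and $W'$, we get an exact sequence of \'etale sheaves
$$
0\to u_!\FF_p\to I\xrightarrow{F-1}I\to0.
$$
For a $p$-linear endomorphism $F$ of a finite-dimensional $k$-vector space, the map $F-1$ is surjective, because it is an \'etale endomorphism of a connected algebraic group. The lemma now follows from the long exact sequence.
\end{proof}

\noindent
In particular, $H^j(W,\FF_p)=0$ whenever $H^j(W,\OO_W)=0$.

In positive characteristic, a general section of a globally generated bundle can have a singular zero scheme. The following standard form of Bertini's theorem is enough for us.

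\begin{lem}\label{lem-bertini}
Let $X$ be a smooth projective variety of dimension $n$, let $A$ be a line bundle over $X$, and let $\Lambda\subset H^0(X,A)$ be a subspace which defines a closed embedding. Let $\varphi:A^{\oplus N}\to E$ be a surjection onto a vector bundle of rank $r\le n$, and let $s_0\in H^0(X,E)$. Then $E$ is ample and globally generated, and for general $u\in\Lambda^{\oplus N}$ the zero scheme of $s_0+\varphi(u)$ is either empty or smooth of pure dimension $n-r$.
\end{lem}

\begin{proof}
The first claim holds since $E$ is a quotient of a sum of very ample line bundles. For each closed point $x\in X$, the map $\Lambda\to A\otimes\OO_X/\mathfrak m_x^2$ is surjective, and hence so is $\Lambda^{\oplus N}\to E\otimes\OO_X/\mathfrak m_x^2$. In the latter space, the jets which vanish at $x$ and whose derivative has rank less than $r$ form a subset of codimension $r+(n-r+1)=n+1$. Therefore the pairs $(x,u)$ for which $s_0+\varphi(u)$ has such a jet at $x$ form a set of dimension less than $\dim\Lambda^{\oplus N}$. For general $u$, the section $s_0+\varphi(u)$ is thus transversal to the zero section.
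\end{proof}

For comparison with our examples, we recall Sommese's argument, which shows that only $p$-torsion coefficients can cause trouble.

\begin{prop}[A.~Sommese]\label{prop-ell}
Let $E$ be an ample vector bundle of rank $r$ over a smooth projective variety $X$ of dimension $n$, and let $Z$ be the zero locus of a section $s$ of $E$. For a prime $\ell\ne p$, the map $H^j(X,\FF_\ell)\to H^j(Z,\FF_\ell)$ is bijective for $j<n-r$ and injective for $j=n-r$.
\end{prop}

\begin{proof}
Let $U=X\setminus Z$. Regard $s$ as a section of the ample line bundle $\OO(1)$ over the bundle of rank-one quotients of $E$. The locus $U'$ where this section does not vanish is affine of dimension $n+r-1$, and $U'\to U$ is a Zariski locally trivial bundle of affine spaces. Hence $H^i(U,\FF_\ell)\cong H^i(U',\FF_\ell)=0$ for $i\ge n+r$, by \cite[Thm.~VI.7.2]{Mil}. By Poincar\'e duality, $H^j_c(U,\FF_\ell)=0$ for $j\le n-r$.
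\end{proof}

\section{Schemes of Frobenius eigenlines}\label{sec-eigen}

In this section we fix integers $d\ge2$ and $m\ge1$. Let $Y=\PP^d$, with homogeneous coordinates $y_0,\dots,y_d$. The direct sum of $m$ copies of the Euler sequence is an exact sequence
\begin{equation}\label{eq-euler}
0\to\OO_Y^{\oplus m}\xrightarrow{\iota}V\to T\to0,\qquad V=\OO_Y(1)^{\oplus m(d+1)},\quad T=T_Y^{\oplus m}.
\end{equation}
Identifying $F^*\OO_Y$ with $\OO_Y$, we set
$$
\Sigma=\{\sigma\in\Hom(V,F^*V):\sigma\circ\iota=F^*\iota\}.
$$
This set is nonempty. Indeed, on each of the $m$ copies, $\iota$ is given by $(y_0,\dots,y_d)$ and $F^*\iota$ by $(y_0^p,\dots,y_d^p)$, so we may take the diagonal matrix with entries $y_0^{p-1},\dots,y_d^{p-1}$. Thus $\Sigma$ is an affine space under $\Hom(T,F^*V)$. Each $\sigma\in\Sigma$ induces a morphism $\bar\sigma:T\to F^*T$.

Let $\pi:X\to Y$ be the bundle of lines in $T$, with tautological sequence
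$$
0\to L\to\pi^*T\to Q\to0,
$$
and let
$$
E=F^*Q\otimes L^{-1}.
$$
Then $E$ has rank $r=md-1$, and $X$ is a smooth projective rational variety of dimension $r+d$. Since $H^j(X,\OO_X)=0$ for $j>0$, Lem.~\ref{lem-as} gives
\begin{equation}\label{eq-x}
H^j(X,\FF_p)=0\quad\text{for all }j>0.
\end{equation}

\begin{defn}
Given $\sigma\in\Sigma$, let $s_\sigma\in H^0(X,E)$ be the composition
$$
L\to\pi^*T\xrightarrow{\bar\sigma}F^*\pi^*T\to F^*Q.
$$
The \emph{scheme of Frobenius eigenlines} of $\sigma$ is the zero scheme $Z_\sigma\subset X$ of $s_\sigma$.
\end{defn}

\noindent
In other words, $Z_\sigma$ is the locus over which $\bar\sigma$ maps $L$ into $F^*L$.

\begin{lem}\label{lem-ample}
Suppose $p\ge3$. Then $E$ is ample and globally generated, and for general $\sigma\in\Sigma$ the scheme $Z_\sigma$ is either empty or smooth of pure dimension $d$.
\end{lem}

\begin{proof}
The bundle $T^\vee(2)=\Omega_Y(2)^{\oplus m}$ is globally generated. Hence there is a closed embedding $X\subset Y\times\PP^M$ over $Y$, for some $M$, under which $\OO(0,1)$ restricts to $L^{-1}\otimes\pi^*\OO_Y(2)$. The line bundle
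$$
A=L^{-1}\otimes\pi^*\OO_Y(p)
$$
is the restriction of $\OO(p-2,1)$, so it is very ample. The surjection $\pi^*V\to Q$ induces a surjection
$$
\varphi:A^{\oplus m(d+1)}=F^*\pi^*V\otimes L^{-1}\to E.
$$
Since $\pi_*L^{-1}=T^\vee$, the space of global sections of its source is $\Hom(T,F^*V)$. For $u$ in this space, we have $s_{\sigma+u}=s_\sigma+\varphi(u)$. Now apply Lem.~\ref{lem-bertini}.
\end{proof}

We turn to the cohomology of $Z_\sigma$. For this purpose $p$ and $\sigma\in\Sigma$ can be arbitrary. We will compare $Z_\sigma$ with the two closed subschemes
$$
\widetilde G=\{x\in\Tot(V):x^{(p)}=\sigma(x)\}\quad\text{and}\quad G=\{x\in\Tot(T):x^{(p)}=\bar\sigma(x)\}.
$$
Both are finite over $Y$, since in a local frame their equations express the $p$th power of each coordinate as a linear form in the coordinates. In particular they are projective. Set
$$
\Gamma=\FF_p^{\oplus m}\quad\text{and}\quad\mu=\FF_p^\times.
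$$
The group $\mu$ acts on $\widetilde G$, $G$ and $\Gamma$ by scalar multiplication. The group $\Gamma$ acts on $\Tot(V)$ by the translations $x\mapsto x+\iota(\gamma)$, and these preserve $\widetilde G$ because $\sigma\circ\iota=F^*\iota$.

\begin{lem}\label{lem-torsor}
With the above notation:
\begin{enumerate}[(i)]
\item the projection $\Tot(V)\to\Tot(T)$ makes $\widetilde G$ an \'etale $\Gamma$-torsor over $G$;
\item $\widetilde G$ is a complete intersection of dimension $d$ in a projective space.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), work over an open subset of $Y$ on which \eqref{eq-euler} splits, and write the points of $\Tot(V)$ as $(t_1,\dots,t_m,x)$ with $x\in\Tot(T)$. As $\sigma\circ\iota=F^*\iota$, there are linear forms $b_i$ on $T$ such that
$$
\sigma(t_1,\dots,t_m,x)=(t_1+b_1(x),\dots,t_m+b_m(x),\bar\sigma(x)).
$$
So $\widetilde G$ is defined over $G$ by the Artin--Schreier equations $t_i^p-t_i=b_i(x)$, and $\Gamma$ acts by translating the $t_i$.

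For (ii), let $N=m(d+1)$. Identify $\Tot(V)$ with the complement of the linear subspace $\{y_0=\dots=y_d=0\}$ in the projective space $\PP^{d+N}$ with coordinates $y_0,\dots,y_d,x_1,\dots,x_N$. The morphism $\sigma$ is a matrix of forms $\sigma_{ij}(y)$ of degree $p-1$, and $\widetilde G$ is defined in $\Tot(V)$ by the $N$ homogeneous equations
$$
x_i^p=\sum_{j=1}^N\sigma_{ij}(y)\,x_j,\qquad i=1,\dots,N.
$$
If $y=0$, these equations force $x=0$. Hence they define $\widetilde G$ in all of $\PP^{d+N}$. Being finite over $Y$, the scheme $\widetilde G$ has dimension at most $d$, so it is a complete intersection.
\end{proof}

Let $B=G/\mu$ be the quotient scheme. It is again finite over $Y$.

\begin{prop}\label{prop-b}
For $j<d$, there is an isomorphism $H^j(B,\FF_p)\cong H^j(\Gamma,\FF_p)^\mu$.
\end{prop}

\begin{proof}
By Lem.~\ref{lem-torsor}(ii), we have $H^0(\widetilde G,\OO)=k$ and $H^j(\widetilde G,\OO)=0$ for $0<j<d$. Thus $\widetilde G$ is connected, and $H^j(\widetilde G,\FF_p)=0$ for $0<j<d$ by Lem.~\ref{lem-as}. Consider the Hochschild--Serre spectral sequence \cite[Thm.~III.2.20]{Mil} of the torsor $\widetilde G\to G$:
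$$
H^a(\Gamma,H^b(\widetilde G,\FF_p))\Longrightarrow H^{a+b}(G,\FF_p).
$$
It shows that the edge map $H^j(\Gamma,\FF_p)\to H^j(G,\FF_p)$ is bijective for $j<d$. This map is $\mu$-equivariant, because $c\,(x+\iota(\gamma))=cx+\iota(c\gamma)$ for $c\in\mu$.

The quotient map $q:G\to B$ is finite, and its geometric fibers are $\mu$-orbits. Hence $(q_*\FF_p)^\mu=\FF_p$. Since the order of $\mu$ is prime to $p$, it follows that $H^j(B,\FF_p)=H^j(G,\FF_p)^\mu$.
\end{proof}

It remains to pass from $B$ to $Z_\sigma$. The zero section of $T$ lies in $G$, and gives a section of $B\to Y$. We use it to regard $Y$ as a closed subscheme of $B$. Let $Y^\circ\subset Y$ be the open subset over which $\bar\sigma$ is an isomorphism.

\begin{lem}\label{lem-rho}
There is a morphism $\rho:Z_\sigma\to B$ with image $B\setminus Y^\circ$, such that every nonempty geometric fiber of $\rho$, with its reduced structure, is a projective space (possibly a point).
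\end{lem}

\begin{proof}
Over $Z_\sigma$, the morphism $\bar\sigma$ restricts to a map $L\to F^*L=L^p$, that is, to a section $a$ of $L^{p-1}$. Let
$$
Z'=\{x\in\Tot(L|_{Z_\sigma}):x^{\otimes(p-1)}=a\}.
$$
In terms of a local generator $e$ of $L$, write $\bar\sigma(e)=\alpha\,e^{(p)}$ and $x=te$. Then $Z'$ is given by $t^{p-1}=\alpha$. The group $\mu$ acts by scaling $t$, and $Z'/\mu=Z_\sigma$. Over $Z'$ we have
$$
x^{(p)}=t^pe^{(p)}=t\alpha\,e^{(p)}=\bar\sigma(x).
$$
So the inclusion $L\subset\pi^*T$ defines a $\mu$-equivariant morphism $Z'\to G$. Passing to quotients, we obtain $\rho$.

A geometric point of $B$ consists of a geometric point $y$ of $Y$ together with the $\mu$-orbit of a vector $x\in T_y$ satisfying $x^{(p)}=\bar\sigma(x)$. If $x\ne0$, then any line in the fiber of $\rho$ must contain $x$. The line spanned by $x$ does lie in the fiber, as one sees by taking $e=x$ and $\alpha=1$. So the fiber is a single point. If $x=0$, the fiber consists of the lines with $\alpha=0$, which are the lines in $\ker(\bar\sigma_y)$. These form a projective space, which is empty exactly when $y\in Y^\circ$.
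\end{proof}

\begin{thm}\label{thm-cohomology}
For every $\sigma\in\Sigma$ and $j\le d-1$, there is an injective map
$$
H^j(\Gamma,\FF_p)^\mu\to H^j(Z_\sigma,\FF_p),
$$
which is bijective if $j\le d-2$. In particular, $Z_\sigma$ is nonempty and connected.
\end{thm}

\begin{proof}
Since $\rho$ is proper, its image $B'=B\setminus Y^\circ$ is closed in $B$. A projective space is connected and has no higher cohomology with coefficients in $\FF_p$. The proper base change theorem holds for all torsion sheaves \cite[\S VI.2]{Mil}, so Lem.~\ref{lem-rho} shows that $R\rho_*\FF_p$ is the constant sheaf $\FF_p$ on $B'$. Therefore $H^j(Z_\sigma,\FF_p)=H^j(B',\FF_p)$, and we have an exact sequence
\begin{equation}\label{eq-les}
H^j_c(Y^\circ,\FF_p)\to H^j(B,\FF_p)\to H^j(Z_\sigma,\FF_p)\to H^{j+1}_c(Y^\circ,\FF_p).
\end{equation}
Now $Y^\circ$ is either empty, or the complement in $\PP^d$ of the hypersurface $\det(\bar\sigma)=0$. The ideal of a hypersurface in $\PP^d$ is a negative line bundle, and has no cohomology in degrees less than $d$. By Lem.~\ref{lem-as}, we get $H^j_c(Y^\circ,\FF_p)=0$ for $j<d$. The theorem follows from \eqref{eq-les} and Prop.~\ref{prop-b}.
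\end{proof}

We can now give the counterexamples in odd characteristic.

\begin{thm}\label{thm-odd}
Suppose $p\ge3$, and let $\sigma\in\Sigma$ be general. Then $E$ is ample and globally generated, and $Z_\sigma$ is smooth and connected of the expected dimension $d$. Furthermore:
\begin{enumerate}[(i)]
\item if $m=p-1$ and $d\ge p$, then $H^{p-1}(X,\FF_p)=0$ and $H^{p-1}(Z_\sigma,\FF_p)\ne0$;
\item if $m=1$ and $d\ge2p-2$, then $H^{2p-3}(X,\FF_p)=0$ and $H^{2p-3}(Z_\sigma,\FF_p)\ne0$.
\end{enumerate}
\end{thm}

\noindent
In both cases the cohomological degree is less than $d$. In case (ii), $X$ is the flag variety of points and lines in $\PP^d$, and $E$ is a homogeneous vector bundle.

\begin{proof}
The first claim follows from Lem.~\ref{lem-ample} and Thm.~\ref{thm-cohomology}, and the vanishing statements are \eqref{eq-x}. For odd $p$, we have
$$
H^*(\Gamma,\FF_p)=\textstyle\bigwedge(u_1,\dots,u_m)\otimes\FF_p[v_1,\dots,v_m],
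$$
where the $u_i$ form a basis of $H^1(\Gamma,\FF_p)=\Hom(\Gamma,\FF_p)$, and $v_i\in H^2(\Gamma,\FF_p)$ is the Bockstein of $u_i$. Pulling back by $c\in\mu$ multiplies each $u_i$ and each $v_i$ by $c$. Hence a monomial in these generators is $\mu$-invariant if and only if its number of factors is divisible by $p-1$. Such a monomial is given by $u_1\cdots u_{p-1}$ in case (i), and by $u_1v_1^{p-2}$ in case (ii). Their degrees are $p-1$ and $2p-3$ respectively, and Thm.~\ref{thm-cohomology} applies.
\end{proof}

\begin{rem}
The same computation shows that $H^j(Z_\sigma,\FF_p)=0$ for $0<j<p-1$ whenever $d\ge p$. So the degree $p-1$ cannot be lowered by a different choice of $m$ or $\sigma$.
\end{rem}

\section{The characteristic-$2$ case}

When $p=2$, the line bundle $A$ in the proof of Lem.~\ref{lem-ample} is no longer ample. For $m=1$, however, both $A$ and $E$ are pulled back from the Grassmannian of lines, and they become ample there. We therefore work directly over a Grassmannian.

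In this section $p=2$ and $d\ge2$, and we drop the notation of \S\ref{sec-eigen}. Let $H$ be a vector space of dimension $d+2$, and let $X=\Gr(2,H)$ be the Grassmannian of two-dimensional subspaces of $H$. It has dimension $2d$ and is simply connected. Let
$$
0\to S\to H\otimes\OO_X\to Q\to0
$$
be the tautological sequence, let $\OO_X(1)=(\det S)^{-1}$, and set
$$
E=F^*Q\otimes\OO_X(1).
$$
This is a vector bundle of rank $d$.

The squares of vectors in $H$ form a linear subspace $H^{(2)}$ of the symmetric power $S^2(H)$, with quotient $\bigwedge^2H$. We identify $F^*(H\otimes\OO_X)$ with $H^{(2)}\otimes\OO_X$. In the same way, there is an exact sequence
\begin{equation}\label{eq-sym}
0\to F^*S\to S^2(S)\to\det S\to0.
\end{equation}
Let $\tau:S^2(H)\to H^{(2)}$ be a linear map which is the identity on $H^{(2)}$. Then the composition
$$
S^2(S)\to S^2(H)\otimes\OO_X\xrightarrow{\tau}H^{(2)}\otimes\OO_X\to F^*Q
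$$
vanishes on $F^*S$. By \eqref{eq-sym} it induces a map $\det S\to F^*Q$, that is, a section $s_\tau$ of $E$. Let $Z_\tau$ be its zero scheme. Writing $\PP(H)$ for the space of lines in $H$, we also consider the closed subscheme
$$
W_\tau=\{([x],[y])\in\PP(H)\times\PP(H):\tau(xy)=0\}.
$$

\begin{lem}\label{lem-cover}
The map $([x],[y])\mapsto\mathrm{span}(x,y)$ defines an \'etale double cover $W_\tau\to Z_\tau$.
\end{lem}

\begin{proof}
Since $\tau(x^2)=x^2\ne0$ for $x\ne0$, the scheme $W_\tau$ lies in the complement $P$ of the diagonal in $\PP(H)\times\PP(H)$. Taking spans makes $P$ a bundle over $X$, with fiber the complement of the diagonal in $\PP^1\times\PP^1$. The involution exchanging $x$ and $y$ acts freely on $P$. The map $([x],[y])\mapsto[xy]$ identifies the quotient with the bundle $R\to X$ of lines in $S^2(S)$ spanned by a binary quadratic form with distinct roots. In characteristic $2$, these are the lines which are not contained in $F^*S$. Thus $P\to R$ is an \'etale double cover, and $W_\tau$ is the preimage of the closed subscheme
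$$
R_\tau=\{[f]\in R:\tau(f)=0\}.
$$

We claim that $R\to X$ maps $R_\tau$ isomorphically onto $Z_\tau$. Let $e_1,e_2$ be a local frame of $S$. A point of $R$ has a unique representative of the form $f=e_1e_2+ae_1^2+be_2^2$, and $a,b$ are coordinates on the fibers of $R$. The subscheme $R_\tau$ is defined by
$$
\tau(e_1e_2)+ae_1^2+be_2^2=0.
$$
Complete $e_1^2,e_2^2$ to a local frame of $H^{(2)}\otimes\OO_X$. The first two components of this equation express $a$ and $b$ as functions on $X$. The remaining ones say that the image of $\tau(e_1e_2)$ in $F^*Q$ vanishes, and these are the equations of $Z_\tau$.
\end{proof}

We will use the following form of the Lefschetz theorem.

\begin{thm}[A.~Grothendieck]\label{thm-sga}
Let $W$ be a complete intersection of ample divisors in a smooth projective variety $M$, with $\dim W\ge2$. Then $W$ is connected, and $\pi_1(W)\to\pi_1(M)$ is an isomorphism.
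\end{thm}

\begin{proof}
Apply \cite[Exp.~XII, Cor.~3.5]{SGA2} to one divisor at a time. Its purity hypothesis holds for local complete intersections of dimension at least $3$, by \cite[Exp.~X, Thm.~3.4]{SGA2}.
\end{proof}

\begin{thm}\label{thm-two}
The bundle $E$ is ample and globally generated. For general $\tau$, the scheme $Z_\tau$ is smooth and connected of the expected dimension $d$, and $\pi_1(Z_\tau)\cong\ZZ/2\ZZ$. In particular, $H^1(X,\FF_2)=0$ and $H^1(Z_\tau,\FF_2)\ne0$.
\end{thm}

\begin{proof}
There is a surjection $\varphi:H^{(2)}\otimes\OO_X(1)\to E$. The maps $\tau$ form an affine space under $\Hom(\bigwedge^2H,H^{(2)})$, and $s_{\tau+u}=s_\tau+\varphi(u)$ for $u$ in this vector space. The space $(\bigwedge^2H)^\vee$ of sections of $\OO_X(1)$ defines the Pl\"ucker embedding. By Lem.~\ref{lem-bertini}, the bundle $E$ is ample and globally generated, and for general $\tau$ the scheme $Z_\tau$ is either empty or smooth of pure dimension $d$. By Lem.~\ref{lem-cover}, the same alternative holds for $W_\tau$.

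On the other hand, $W_\tau$ is cut out by $d+2$ sections of $\OO(1,1)$ in $\PP^{d+1}\times\PP^{d+1}$. So it is nonempty, and it is a complete intersection of ample divisors of dimension $d\ge2$. By Thm.~\ref{thm-sga}, it is connected and simply connected. It is therefore the universal cover of $Z_\tau$.
\end{proof}

\begin{rem}
We have $\det E=\OO_X(d+2)=\omega_X^{-1}$, so $Z_\tau$ has trivial canonical bundle. For $d=2$, the variety $X$ is a quadric fourfold, $W_\tau$ is a K3 surface, and $Z_\tau$ is an Enriques surface. It is the Reye congruence defined by the four symmetric bilinear forms which make up $\tau$.
\end{rem}

\section{An application: cohomological dimension}

We now turn the classes found above into coherent cohomology classes on the complement of the zero locus. The argument is in the spirit of \cite{HS}.

\begin{lem}\label{lem-cd}
Let $X$ be a smooth projective variety of dimension $n$, let $Z\subset X$ be a closed subscheme, and let $U=X\setminus Z$. If $H^j_c(U,\FF_p)\ne0$, then $H^{n-j}(U,\omega_U)\ne0$.
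\end{lem}

\begin{proof}
Let $I$ be the ideal of $Z$. By Lem.~\ref{lem-as}, there is a nonzero class $\eta\in H^j(X,I)$ with $F(\eta)=\eta$. The map $F^e:I\to I$ factors through $I^{p^e}$, so $\eta$ lies in the image of $H^j(X,I^N)$ for every $N\ge1$. By Serre duality, $\Ext^{n-j}(I^N,\omega_X)$ is the dual of $H^j(X,I^N)$. Choose $\xi\in\Ext^{n-j}(I,\omega_X)$ which pairs nontrivially with $\eta$. Then the image of $\xi$ in $\Ext^{n-j}(I^N,\omega_X)$ is nonzero for every $N$. Hence $\xi$ defines a nonzero element of
$$
\varinjlim_N\Ext^{n-j}(I^N,\omega_X)\cong H^{n-j}(U,\omega_U).
$$
This isomorphism follows by the five lemma from the description of local cohomology as $\varinjlim\Ext^i(\OO_X/I^N,\omega_X)\cong H^i_Z(X,\omega_X)$; see \cite[Thm.~2.8]{Har}.
\end{proof}

\begin{thm}\label{thm-cd}
For every prime $p$ and every $d\ge p$, there exist a smooth projective variety $X$ over $k$, an ample and globally generated vector bundle $E$ of rank $r=\dim X-d$, and a section of $E$ with smooth zero scheme $Z$ of dimension $d$, such that
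$$
\cd(X\setminus Z)\ge r+(d-p).
$$
\end{thm}

\begin{proof}
Take the example of Thm.~\ref{thm-odd}(i) if $p$ is odd, and that of Thm.~\ref{thm-two} if $p=2$. Let $U=X\setminus Z$. In the exact sequence
$$
H^{p-1}(X,\FF_p)\to H^{p-1}(Z,\FF_p)\to H^p_c(U,\FF_p),
$$
the first group is zero and the second is not. So $H^p_c(U,\FF_p)\ne0$, and Lem.~\ref{lem-cd} gives $H^{r+d-p}(U,\omega_U)\ne0$.
\end{proof}

Let $Z\subset X$ have codimension $r$, and let $D$ be the exceptional divisor of the blow-up $\widetilde X$ of $X$ along $Z$. Following Ottem \cite{Ott}, one calls $Z$ \emph{ample} if $D$ is $(r-1)$-ample, that is, if for every coherent sheaf $M$ over $\widetilde X$ one has $H^i(\widetilde X,M(ND))=0$ for all $i\ge r$ and $N\gg0$. Ottem proves that in characteristic zero, the zero locus of a section of an ample vector bundle is ample whenever it has the expected codimension.

\begin{cor}\label{cor-ottem}
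In every positive characteristic, there is an ample vector bundle with a section whose zero scheme is smooth of the expected codimension, but is not an ample subvariety.
\end{cor}

\begin{proof}
Let $Z\subset X$ be as in Thm.~\ref{thm-cd}. The inclusion of $U=X\setminus Z=\widetilde X\setminus D$ in $\widetilde X$ is affine, so
$$
H^i(U,\omega_U)=\varinjlim_NH^i(\widetilde X,\omega_{\widetilde X}(ND)).
$$
If $Z$ were ample, this group would vanish for all $i\ge r$. We have seen that it is nonzero for $i=r+d-p$.
\end{proof}

\begin{rem}
In the proof of Prop.~\ref{prop-ell}, the variety $U=X\setminus Z$ carries a bundle of $(r-1)$-dimensional affine spaces whose total space is affine. In characteristic zero this forces $\cd(U)\le r-1$, because the relative de Rham complex is a resolution of $\OO_U$ of length $r-1$. By Thm.~\ref{thm-cd}, this implication is false in every positive characteristic. For instance, if $p=2$ and $U$ is the complement of the Enriques surface $Z_\tau$ in the quadric fourfold, then $U$ is the base of a bundle of affine lines with affine total space, and yet $H^2(U,\omega_U)\ne0$.
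\end{rem}

\end{document}
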